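\documentclass[12pt]{amsart}

\newcommand{\haus}{\operatorname{\mathcal H}}
\newcommand{\Vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\dbar}{\overline\partial}

\newtheorem*{theorem}{Theorem}
\newtheorem*{winding}{Winding lemma}
\newtheorem*{carving}{Carving lemma}

\begin{document}

\title[Generic failure of the Lu Qi-Keng conjecture]
{An Elementary Proof That the Lu Qi-Keng Conjecture Fails Generically}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boas proved that a zero-free Bergman kernel function is a nowhere dense
phenomenon among bounded domains of holomorphy in~$\C^n$. We prove his
theorem by comparing two winding numbers. The argument uses no
$\dbar$-theory, and it shows that pseudoconvexity can be dropped.
\end{abstract}

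\maketitle

A nonempty bounded open set $U\subset\C^n$ is a {\it Lu Qi-Keng open
set\/} if its Bergman kernel function satisfies $K_U(z,w)\ne0$ whenever
$z$ and~$w$ belong to one connected component of~$U$. The problem of
recognizing such sets goes back to Lu~\cite{Lu}. Skwarczy\'nski
\cite{Skwarczynski} and Rosenthal~\cite{Rosenthal} found zeroes for
annuli, and Boas~\cite{Boas86} found them for a contractible, strongly
pseudoconvex domain. Later Boas~\cite{Boas96} showed that the Lu Qi-Keng
sets are nowhere dense among pseudoconvex sets.

His proof, recounted in~\cite{Boas00} and the only one known to us,
attaches a small copy of the example from~\cite{Boas86} to a given domain
by a thin tube. A theorem on Stein neighborhoods keeps the result
pseudoconvex. A convergence theorem for Bergman kernel functions, based
on Kohn's global regularity theorem and H\"ormander's $L^2$~estimates,
shows that the zeroes survive both the attachment and further
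perturbation.

This note gives a proof that needs none of these ingredients. We remove a
small part of the given domain and detect a zero directly, by an estimate
that applies to all nearby open sets at once. Apart from textbook facts
about holomorphic functions and reproducing kernels, we quote only that a
pseudoconvex open set has a $C^\infty$ strictly plurisubharmonic
exhaustion function \cite[Theorem~2.6.11]{Hormander}. Even this serves
only to make our example strongly pseudoconvex.

We use the two metrics of~\cite{Boas96} on nonempty bounded open sets.
With $\haus$ the Hausdorff distance and $d_U(z)=\dist(z,\C^n\setminus U)$,
they are
\begin{align*}
\rho_1(U,V)&=\haus(\overline U,\overline V)+\haus(\partial U,\partial V),\\
\rho_2(U,V)&=\Vol(U\setminus V)+\Vol(V\setminus U)+\sup_{\C^n}|d_U-d_V|.
\end{align*}

\begin{theorem}
Let $n\ge1$, and consider any one of the following classes of nonempty
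bounded open subsets of~$\C^n$:
\begin{enumerate}
\item the pseudoconvex ones;
\item the connected pseudoconvex ones;
\item the strongly pseudoconvex ones;
\item the connected strongly pseudoconvex ones;
\item all of them;
\item all the connected ones.
\end{enumerate}
With respect to~$\rho_1$, the Lu Qi-Keng sets are nowhere dense in the
class. With respect to~$\rho_2$, they are nowhere dense among the members
of the class whose diameter is less than a fixed number~$M$.
\end{theorem}

Cases (1)--(4) are Boas's theorem. Cases (5) and~(6) answer the third
open question in~\cite{Boas96}.

The proof rests on two lemmas, which are proved after the theorem. Write
$H(U)$ for the space of square-integrable holomorphic functions on~$U$,
and $\|\cdot\|_U$ for the $L^2$~norm. Abbreviate
$(\zeta,0,\dots,0)\in\C^n$ to $(\zeta,0)$, regard functions of one
variable also as functions of~$z_1$ on~$\C^n$, and put
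\[
A_r=\{\zeta\in\C: r/2\le|\zeta|\le2\}.
\]

\begin{winding}
For each $C>0$, the following holds for all sufficiently small $r>0$. Let
$U\subset\C^n$ be a bounded open set containing $A_r\times\{0\}$, and let
$\psi$ be an entire function of one variable with no zero on~$A_r$. For
$f\in H(U)$, set $Tf(\zeta)=f(\zeta,0)/\psi(\zeta)$. Assume that
\begin{enumerate}
\item[(a)] $\int_{A_r}|Tf|^2\le\|f\|_U^2$ for every $f\in H(U)$;
\item[(b)] $\|\psi\|_U^2\le C$;
\item[(c)] some $h\in H(U)$ satisfies $\|h\|_U^2\le C\log(1/r)$ and
$|Th(\sqrt r)|\ge 1/(2\sqrt r)$.
\end{enumerate}
Then $K_U$ vanishes at a pair of points of $A_r\times\{0\}$. In
particular, $U$ is not a Lu Qi-Keng set.
\end{winding}

The model case is a planar annulus with a small hole, with $\psi=1$ and
$h=1/\zeta$. There the kernel is explicit, and the competition between
its terms of degrees $0$ and~$-1$ is the source of the zeroes found
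in~\cite{Skwarczynski}. The lemma replaces the explicit formula by
inequalities, which survive perturbation. For a related use of two
leading terms and Rouch\'e's theorem, with radial weights on the disc,
see Zeytuncu~\cite{Zeytuncu}.

\begin{carving}
Let $G\subset\C^n$ be an open set with $\diam G\le M<\infty$, and let
$L\subset G$ be compact and nonempty. There are a connected compact
set~$P$ that meets~$L$, an open set~$W$ with $L\cup P\subset W\subset G$,
and a number $\delta>0$, such that no open set~$U$ satisfying
\begin{equation}\label{trap}
P\subset U,\qquad \diam U\le M,\qquad \Vol(U\setminus W)<\delta
\end{equation}
is a Lu Qi-Keng set. If $G$ is pseudoconvex, then so is~$W$.
\end{carving}

For $n=1$ we cut a small hole in~$G$. For $n\ge2$ we pinch~$G$ in the
$z_2$~direction, so that two entire functions can take over the roles of
$1$ and~$1/\zeta$. That fibers of varying size act as a weight on the
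base is a familiar principle \cite{Ligocka,BFS}, used to produce zeroes
in \cite{BFS,Englis,Zeytuncu}.

\begin{proof}[Proof of the theorem]
Fix a member~$G$ of the space in question and $\epsilon>0$. As
in~\cite{Boas96}, we look for a member~$\Omega$ close to~$G$ that has a
neighborhood containing no Lu Qi-Keng set. In the case of~$\rho_1$, put
$M=\diam G$.

Choose a compact set $L\subset G$ so large that $d_G<\epsilon$ off~$L$,
that $\Vol(G\setminus L)<\epsilon$, and that every point of~$\overline G$
is within~$\epsilon$ of~$L$. If $G$ is connected, enlarge~$L$ to make it
connected. Every open set~$\Omega$ with $L\subset\Omega\subset G$ is then
within~$2\epsilon$ of~$G$ in both metrics. Indeed, $d_G<\epsilon$
off~$\Omega$, so $0\le d_G-d_\Omega\le\epsilon$, and $\partial\Omega$
lies within~$\epsilon$ of~$\partial G$. Conversely, the segment from a
point of~$\partial G$ to a nearest point of~$L$ has length at
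most~$\epsilon$ and meets~$\partial\Omega$. The terms involving volumes
and closures are at most~$\epsilon$ by the choice of~$L$.

Take $P$, $W$, and~$\delta$ from the carving lemma, and choose an open
set~$\Omega$ with $L\cup P\subset\Omega$ and $\overline\Omega\subset W$.
If $G$ is pseudoconvex, let $\Omega$ be the sublevel set, at a large
regular value, of a smooth strictly plurisubharmonic exhaustion function
of~$W$; it is strongly pseudoconvex with $C^\infty$~boundary. If $G$ is
connected, keep only the component that contains the connected set
$L\cup P$. Then $\Omega$ belongs to the same space as~$G$.

Choose $\eta\in(0,\delta)$ so that $d_\Omega>2\eta$ on~$P$ and $d_W>\eta$
on~$\overline\Omega$. It remains to check~\eqref{trap} for every
member~$U$ at distance less than~$\eta$ from~$\Omega$. For~$\rho_2$, we
have $d_U>0$ on~$P$ and $\Vol(U\setminus W)<\delta$, and the diameter
bound is assumed. For~$\rho_1$, we have $U\subset W$, which gives the
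last two conditions. Moreover, the open ball of radius~$\eta$ about any
point of~$P$ meets~$\overline U$ and misses~$\partial U$, so it lies
in~$U$.
\end{proof}

\begin{proof}[Proof of the winding lemma]
Put $\lambda=\log(1/r)$, and take $r$ so small that
$\sqrt r<\lambda^{-1/4}<1/2$. For $\sqrt r\le s\le1/2$, let $g_s$ be the
image under~$T$ of the unit vector
$K_U(\cdot,(s,0))/\|K_U(\cdot,(s,0))\|_U$. The reproducing property and
the Cauchy-Schwarz inequality give
\begin{equation}\label{extremal}
|Tf(s)|\le\|f\|_U\,|g_s(s)|\qquad\text{for all } f\in H(U).
\end{equation}

Expand $g_s(\zeta)=\sum_{k\in\mathbf Z}a_k\zeta^k$, with coefficients
depending on~$s$. By~(a), $\int_{A_r}|g_s|^2\le1$. The powers of~$\zeta$
are orthogonal on every annulus centered at~$0$. Integrating over
$1\le|\zeta|\le2$, over $r\le|\zeta|\le1$, and over $r/2\le|\zeta|\le r$
gives, respectively,
\[
|a_k|\le1\quad(k\ge0),\qquad |a_{-1}|\le\lambda^{-1/2},\qquad
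|a_{-k}|\le r^{k-1}\quad(k\ge2).
\]
Since $r/s\le s\le1/2$, summing two geometric series yields
\begin{equation}\label{twoterms}
\bigl|g_s(\zeta)-a_0-a_{-1}/\zeta\bigr|\le 2s+2r/s^2
\qquad\text{when }|\zeta|=s.
\end{equation}
We compute the winding number about~$0$ of the loop
$\gamma_s(\theta)=g_s(se^{i\theta})$ for two values of~$s$.

First let $s=\lambda^{-1/4}$. By~\eqref{twoterms}, on the circle
$|\zeta|=s$ we have
\[
|g_s-a_0|\le\kappa:=3\lambda^{-1/4}+2r\lambda^{1/2},
\]
and $\kappa\to0$ as $r\to0$. Since $T\psi=1$, hypothesis~(b)
and~\eqref{extremal} give $|g_s(s)|\ge C^{-1/2}$, which exceeds~$2\kappa$
for small~$r$. Hence $|a_0|>\kappa$. The constant term therefore
dominates on the circle, and $\gamma_s$ has winding number~$0$.

Next let $s=\sqrt r$. Now \eqref{twoterms} and the bound $|a_0|\le1$ give
\[
|g_s-a_{-1}/\zeta|\le4
\]
on the circle $|\zeta|=s$. Hypothesis~(c) and~\eqref{extremal} give
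$|g_s(s)|\ge(4Cr\lambda)^{-1/2}$, which exceeds~$8$ for small~$r$. Hence
$|a_{-1}|/s>4$. This time the term $a_{-1}/\zeta$ dominates, and
$\gamma_s$ has winding number~$-1$.

The loops~$\gamma_s$ depend continuously on~$s$, so one of them passes
through~$0$. That is, $K_U((se^{i\theta},0),(s,0))=0$ for some $s$
and~$\theta$. The smallness required of~$r$ depended only on~$C$.
\end{proof}

\begin{proof}[Proof of the carving lemma]
Let $q$ be a point of~$L$ where $\re z_1$ is largest. For small $\tau>0$,
the closed polydisc with center $q+(2\tau,0)$ and all radii~$2\tau$ lies
in~$G$. Translations and dilations preserve the Lu Qi-Keng property and
merely rescale $M$ and~$\delta$, so we may assume that
\[
q=(-2,0)\in L\subset\{\re z_1\le-2\},\qquad
\{z:\max_j|z_j|\le2\}\subset G.
\]
Our set~$P$ will contain $A_r\times\{0\}$, and hence~$q$. Thus $G$ and
every~$U$ satisfying~\eqref{trap} lie in the ball $\{|z|<R\}$, where
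$R=M+3$.

For each $r\in(0,1/2)$ we shall define $\psi$, $P$, $W$, and~$\delta$ so
that \eqref{trap} implies (a), (b), and~(c), with $C$ depending only on
$n$ and~$R$. Fixing $r$ small enough for the winding lemma then finishes
the proof. All implied constants below depend only on $n$ and~$R$. We use
the identity
\begin{equation}\label{log}
\int_{|\zeta|<R}\min(t^{-2},|\zeta|^{-2})\,dA=\pi+2\pi\log(R/t),
\qquad 0<t<1,
\end{equation}
where $dA$ is area measure.

\smallskip
{\it The case $n\ge2$.} Put $h(\zeta)=(2/r)^{\zeta+2}$ and
$\psi(\zeta)=\zeta h(\zeta)$, and define
\begin{align*}
W&=\{z\in G: |\psi(z_1)z_2|<R^2\},\\
P&=\{z: z_1\in A_r,\ |\psi(z_1)z_2|\le1,\ |z_j|\le1\text{ for }j\ge3\}.
\end{align*}
If $G$ is pseudoconvex, then so is~$W$, because $|\psi(z_1)z_2|$ is
continuous and plurisubharmonic on~$\C^n$. We have $|h|\le1$ on~$L$, so
$L\subset W$. On~$A_r$ we have
$|\psi(\zeta)|\ge|\zeta|(2/r)^{2-|\zeta|}\ge1$, as one sees by treating
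$|\zeta|\le1$ and $|\zeta|\ge1$ separately. Therefore $P$ is compact and
lies in~$G$, and hence in~$W$.

The slice of~$P$ over $\zeta\in A_r$ is a polydisc in~$\C^{n-1}$ with
center~$0$ and volume $\pi^{n-1}|\psi(\zeta)|^{-2}$. So $P$ is connected,
and the sub-mean-value inequality for~$|f|^2$ on the slices gives
$\pi^{n-1}\int_{A_r}|Tf|^2\le\int_P|f|^2$. This proves~(a).

The slice of~$W$ over~$\zeta$ has volume
$O(\min(1,|\psi(\zeta)|^{-2}))$. Consequently $\|\psi\|_W^2=O(1)$, and
\[
\|h\|_W^2=O\Bigl(\int_{|\zeta|<R}\min(|h(\zeta)|^2,|\zeta|^{-2})\,dA\Bigr)
=O(\log(1/r))
\]
by~\eqref{log} with $t=(r/2)^{R+2}$. Choose~$\delta$ so that
$\delta\,(|\psi|^2+|h|^2)\le1$ on the disc $|\zeta|\le R$. Passing from
$W$ to~$U$ then adds at most~$1$ to each squared norm. Since
$Th=1/\zeta$, both (b) and~(c) follow.

\smallskip
{\it The case $n=1$.} Every planar open set is pseudoconvex. Take
\[
\psi=1,\qquad P=A_r,\qquad W=\{z\in G:|z|>r/4\},\qquad\delta=\pi r^2/32.
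\]
Then $L\cup P\subset W$, and (a) and~(b) are immediate. Since $U$ may
contain the origin, we replace $1/z$ in~(c) by a Cauchy transform, a
classical device. The disc $\{|a|\le r/4\}$ has area~$2\delta$ and
misses~$W$, so the compact set $S=\{|a|\le r/4\}\setminus U$ has area
$|S|>\delta$. The function
\[
h(z)=\frac1{|S|}\int_S\frac{dA(a)}{z-a}
\]
is holomorphic on~$U$. If $|z|\ge r/2$, then $|h(z)|\le2/|z|$. If
$|z|<r/2$, then $S$ lies in the disc of radius~$r$ about~$z$, so
$|h(z)|\le2\pi r/\delta=64/r$. Hence $\|h\|_U^2=O(\log(1/r))$
by~\eqref{log} with $t=r$. Finally, $\sqrt r\,h(\sqrt r)$ is an average
of numbers $1/(1-a/\sqrt r)$ with $|a|<\sqrt r$, and each of these has
real part greater than~$1/2$. This proves~(c).
\end{proof}

\section*{Open questions}
\begin{enumerate}
\item Is the bound on diameters needed in the statement for~$\rho_2$?
When $n\ge2$, our choice of~$\delta$ relies on it, because the entire
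functions $\psi$ and~$h$ are unbounded.
\item Boas~\cite{Boas00} asked whether arbitrarily small
$C^1$~perturbations of the ball can have Bergman kernel functions with
zeroes. The pinching used here is not small in the $C^1$~sense, so it
does not decide this question.
\end{enumerate}

\end{document}
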